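\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,noend]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gp}{\gamma_{\rm P}}

\title{Maximal planar graphs have power domination number at most $3n/14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In power domination, a set $S$ of vertices of a graph first monitors its closed
neighborhood. After that, a monitored vertex with only one non-monitored neighbor
makes this neighbor monitored, and this rule is applied as long as possible.
The power domination number is the least size of a set that monitors the whole graph.
Dorbec, Gonz\'alez and Pennarun showed that it is at most $\frac{n-2}{4}$ for maximal
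planar graphs of order $n\ge 6$, and that it can be as large as $\frac n6$.
We prove that every maximal planar graph of order $n\ge5$ has a power dominating set
of size at most $\frac{3n}{14}$.
\end{abstract}

\section{Introduction}

Power domination models the placement of phasor measurement units in an electrical
network. A unit measures the state of the network around its location, and
Kirchhoff's laws then give the state of more distant parts. The aim is to recover
the whole state with few units. The graph problem was introduced by \cite{haynes},
and we use the equivalent formulation of \cite{brueni}.

Let $G=(V,E)$ be a finite simple graph of order $n$. We write $N(v)$, $N[v]$ and
$d(v)$ for the open neighborhood, the closed neighborhood and the degree of a vertex
$v$. For $A\subseteq V$, we let $N[A]=\bigcup_{v\in A}N[v]$ and
$\partial A=N[A]\setminus A$, and $G[A]$ is the subgraph induced by $A$.
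The set $M(S)$ of vertices \emph{monitored} by $S\subseteq V$ is obtained from
$N[S]$ by repeating the following rule: if a monitored vertex $v$ has exactly one
non-monitored neighbor $u$, then $u$ becomes monitored ($v$ \emph{propagates} to $u$).
Thus $M(S)$ is the smallest superset of $N[S]$ in which no vertex has exactly one
neighbor outside. We write $M(v)$ for $M(\{v\})$.
The set $S$ is a \emph{power dominating set} if $M(S)=V$, and the
\emph{power domination number} $\gp(G)$ is the least size of such a set.
A \emph{triangulation} is a maximal planar graph embedded in the sphere.

\medskip
Deciding whether $\gp(G)\le k$ is NP-complete \citep{haynes}, even for
triangulations \citep{palvolgyi}. Connected graphs of order $n\ge3$ satisfy
$\gp(G)\le\frac n3$ \citep{zhao}. For ordinary domination in large triangulations,
the bound $\frac n3$ of \cite{matheson} was lowered to $\frac{17n}{53}$ by
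\cite{spacapan} and to $\frac{2n}{7}$ by \cite{christiansen}, but some
triangulations need $\frac n4$ dominating vertices. For power domination,
\cite{dgp} proved that $\gp(G)\le\frac{n-2}4$ for every triangulation of order
$n\ge6$, and left open the problem of finding the best possible bound.
To our knowledge, their bound has not been improved since.

\medskip
Our result lowers the constant $\frac14$.

\begin{theorem}\label{th:main}
Every maximal planar graph $G$ of order $n\ge5$ satisfies $\gp(G)\le\frac{3n}{14}$.
\end{theorem}

We have $\frac{3n}{14}<\frac{n-2}4$ for $n>14$, and the two bounds have the same
integer part for $6\le n\le14$. So Theorem~\ref{th:main} implies the earlier bound,
which is not used in the proof.

\cite{dgp} also gave a triangulation of order ten with power domination number two,
so the constant $\frac3{14}$ in Theorem~\ref{th:main} cannot be replaced by anything
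smaller than $\frac15$. For large orders, they built triangulations with
$\gp(G)=\frac n6$ from disjoint octahedra. This gives the following.

\begin{corollary}
If $\alpha(n)$ is the largest power domination number of a maximal planar graph of
order $n$, then $\frac16\le\limsup_{n\to\infty}\frac{\alpha(n)}n\le\frac3{14}$.
\end{corollary}

We expect that $\alpha(n)=\frac n6+O(1)$, but we do not prove this, and the exact
constant remains open.

\medskip
As in the work of \cite{dgp}, we first set aside some small configurations, then
select vertices that monitor many new ones, and finally study what is left.
The difficulty in going below $\frac n4$ is that every available vertex may monitor
only three or four new vertices, and this may happen a linear number of times.
We deal with it by starting from a set $Q$ that essentially maximizes
$3|M(Q)|-14|Q|$. We show that the inefficient steps needed to complete $Q$ exhibit
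many disjoint sets, each monitored by a single vertex with no outside help.
These vertices form a competitor in the maximization, so $Q$ has already saved
enough to pay for the inefficient steps. The maximized quantity is an analogue of
the differential of a graph \citep{mashburn}. Classifying the monitored vertices by
their number of non-monitored neighbors is in the spirit of the weighted greedy
arguments of \cite{bujtas}.

Section~\ref{sec:forts} describes the small obstructions to propagation.
The power dominating set is built in Section~\ref{sec:build}, using one structural
lemma whose proof is postponed to Section~\ref{sec:move}.

\section{Describing small forts}\label{sec:forts}

From now on, $G$ is a triangulation of order $n\ge5$. We use the following standard
facts. The graph $G$ is 3-connected, and every cut of size three is a triangle whose
removal leaves exactly two components. The neighbors of a vertex $v$, in their order
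around $v$, form a cycle, called the \emph{link} of $v$.

\begin{obs}\label{obs:basic}\leavevmode
\begin{enumerate}
\item[(i)] If four distinct vertices $a,b,c,d$ appear in this order on a link, then
$ac$ and $bd$ are not both edges.
\item[(ii)] If $uv\in E$, $d(u)\le4$ and $N[v]\subseteq M(S)$, then
$N[u]\subseteq M(S)$.
\end{enumerate}
\end{obs}

Indeed, in (i) the two edges would give a subdivision of $K_5$, and in (ii) at least
three neighbors of $u$ lie in $N[v]$.

A \emph{block} is a subset of $M(v)$ for some vertex $v$. For instance, every subset
of a closed neighborhood is a block.

A \emph{fort} is a nonempty set $A$ such that every vertex of $\partial A$ has at
least two neighbors in $A$. Forts were introduced for zero forcing by \cite{fast} and
applied to power domination by \cite{bozeman}. We call a fort $A$ \emph{proper} if
$A\ne V$ and every vertex of $\partial A$ has a neighbor outside $N[A]$.
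In that case $|\partial A|\ge3$ by 3-connectivity.

Let $A$ be a proper fort and $t\in\partial A$. The \emph{arcs} of $t$ are the maximal
subpaths of the link of $t$ contained in $A$. A \emph{flank} of $t$ is a vertex that
immediately precedes or follows an arc on this link. A flank is \emph{double} if it
follows one arc and precedes another. Thus the flanks of $t$ are the vertices
$p\in\partial A$ such that some face containing the edge $tp$ has its third vertex in
$A$, and $p$ is double when both faces do. Both relations are symmetric in $t$ and
$p$. If $t$ has $a$ arcs and $j$ double flanks, then it has $2a-j$ flanks.
Since $t$ has a neighbor outside $N[A]$, we have $j\le a-1$, so $t$ has at least
$a+1$ flanks. In particular,
\begin{equation}\label{eq:six}
\text{if $t$ has at least two arcs, then } |N[t]\cap N[A]|\ge 1+2+3=6 .
\end{equation}

Proper forts of size three correspond to the basic special configurations and to the
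splitting structures of \cite{dgp}. We do not need their full list, but only the
next two lemmas.

\begin{lemma}\label{lem:pair}
A proper fort $A$ has at least three vertices. If $|A|=3$, then any two vertices of
$A$ have at most two common neighbors in $\partial A$.
\end{lemma}

\begin{proof}
A single vertex is not a fort, and the two vertices of a proper fort of size two are
adjacent to all of $\partial A$. So if the lemma fails, then $|A|\le3$ and two
vertices $x,y\in A$ have $k\ge3$ common neighbors $t_1,\dots,t_k$ in $\partial A$.
The paths $xt_iy$ cut the sphere into $k$ open regions, at most one of which meets
$A$. Choose $t_i$ so that neither of its two incident regions meets $A$.
These two regions contain no vertex of $\partial A$, since such a vertex would be a
further common neighbor of $x$ and $y$. One of them contains a neighbor of $t_i$
outside $N[A]$. The vertices in that region are adjacent to neither $x$ nor $y$, so
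they are cut off by two vertices, a contradiction.
\end{proof}

A proper fort $A$ is \emph{tiny} if $|A|=|\partial A|=3$.

\begin{lemma}\label{lem:three}
Let $A$ be a proper fort of size three. If $A$ is tiny, then $N[A]\subseteq M(v)$ for
every $v\in\partial A$. Otherwise, $N[A]$ contains a block of size seven.
\end{lemma}

\begin{proof}
If $A$ is tiny, then $\partial A$ is a triangle and $G[A]$ is connected. For
$v\in\partial A$, the set $N[v]$ contains $\partial A$ and at least two vertices of
$A$. If the third one is missing, one of its neighbors in $A$ propagates to it.
Assume now that $|\partial A|\ge4$.

Suppose first that $G[A]$ is connected. Write $A=\{v,x,y\}$, where $v$ is adjacent to
$x$ and $y$ and, subject to this, has maximum degree. The vertices of
$\partial A\setminus N(v)$ are adjacent to both $x$ and $y$. If there is at most one
of them, then $N[A]\subseteq M(v)$ and we are done. Otherwise, by
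Lemma~\ref{lem:pair}, there are two of them and no vertex of $\partial A$ is adjacent
to all of $A$. If $xy\notin E$, the four faces containing $vx$ or $vy$ give four
distinct neighbors of $v$ in $\partial A$. If $xy\in E$, then by the choice of $v$,
each of $x$ and $y$ has two non-neighbors in $\partial A$, and these are four
distinct neighbors of $v$. In both cases $|N[v]|\ge7$.

Suppose now that $z$ is an isolated vertex of $G[A]$, and that $N[A]$ contains no
block of size seven. Every $t\in N(z)$ has $\{z\}$ as an arc, and has another arc.
So equality holds in \eqref{eq:six}, and $t$ has two arcs and exactly one double
flank. This flank is next to $t$ on the link of $z$. By symmetry, double flanks match
the neighbors of $z$ in pairs. Hence $d(z)$ is even, and as $|N[z]|\le6$, we get
$d(z)=4$. By Observation~\ref{obs:basic}(i), $z$ has two non-adjacent neighbors $t$
and $t'$. By Observation~\ref{obs:basic}(ii), $M(t)$ contains $t'$ in addition to the
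six vertices of $N[t]\cap N[A]$, a contradiction.
\end{proof}

\section{Building the power dominating set}\label{sec:build}

Section~\ref{sec:rate} defines the steps that we allow. The construction is given in
Section~\ref{sec:select}, and its output is counted in Section~\ref{sec:count}.
We write $x^+=\max(x,0)$.

\subsection{Rating the moves}\label{sec:rate}

Let $S$ be the current set of selected vertices, and let $F=V\setminus M(S)$.
For a vertex $x$, let $N_F(x)=N(x)\cap F$ and $f(x)=|N_F(x)|$.
If $S$ and $F$ are nonempty, then $F$ is a proper fort. Indeed, no monitored vertex
$x$ has $f(x)=1$. Moreover, a vertex of $\partial F$ is not in $S$, so it has a
neighbor that is in $S$ or propagated to it, and this neighbor is outside $N[F]$.

A vertex $x$ is \emph{active} if $x\in N[F]$. It is \emph{heavy} if $x\in F$ or
$f(x)\ge3$. Heavy vertices are active, and both classes can only shrink when $S$
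grows.

A \emph{move} is a set $P$ of one or two vertices, to be added to $S$.
Its \emph{gain} and its \emph{deficit} are
\[
\Gamma(P)=M(S\cup P)\setminus M(S),\qquad \Delta(P)=14|P|-3|\Gamma(P)| .
\]
We write $\Gamma(v)$ for $\Gamma(\{v\})$. A vertex is \emph{finished} by the move if
it is active before the move and not after. It is \emph{released} by the move if it
is heavy before the move and not after. A released vertex has \emph{weight} $3$ if it
is also finished by the move, and weight $2$ otherwise. The total weight of a set $X$
of released vertices is denoted by $\omega(X)$.

A move $P$ is \emph{good} if there are a block $X$ of vertices released by $P$ and a
block $Y$ of vertices finished by $P$ such that
\begin{equation}\label{eq:good}
(\omega(X)-14)^++(3|Y|-14)^+\ \ge\ 2\Delta(P).
\end{equation}
The blocks $X$ and $Y$ may be empty and may intersect. In particular, every move with
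$\Delta(P)\le0$ is good.

A move $P$ is \emph{terminal} if $|P|=1$, $|\Gamma(P)|=3$ and $P$ finishes all of
$N[\Gamma(P)]$. Then $\Delta(P)=5$. Moreover, $\Gamma(P)$ is a proper fort, because
the vertices of $\partial\Gamma(P)$ are in $\partial F$ and have no neighbor in
$F\setminus\Gamma(P)$.

Good and terminal moves have nonempty gain. The next lemma is proved in
Section~\ref{sec:move}.

\begin{lemma}\label{lem:move}
For every $S\subseteq V$ with $M(S)\ne V$, there is a good move or a terminal move.
\end{lemma}

\subsection{Selecting the vertices}\label{sec:select}

Let $\mathcal T$ be a largest family of tiny forts with pairwise disjoint closed
neighborhoods, and let $\nu=|\mathcal T|$. Let $T$ be the union of these forts and
$Z=N[T]$, so that $|Z|=6\nu$. We will select one vertex of $\partial A$ for each
$A\in\mathcal T$. By Lemma~\ref{lem:three}, any such choice monitors $Z$, so we can
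treat $Z$ as monitored and delay the choice. For $Q\subseteq V$, let
\[
\sigma(Q)=3\,|M(T\cup Q)\setminus Z|-14\,|Q| .
\]
The construction is described in Algorithm~\ref{alg:main}. We make no claim about its
running time.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A triangulation $G$ of order $n\ge5$, and the family $\mathcal T$.}
\KwOut{A power dominating set $R$ of $G$.}
$Q_0\leftarrow$ a subset of $V$ maximizing $\sigma$\;
$R\leftarrow Q_0$, and all forts of $\mathcal T$ are unused\;
\While{$S=T\cup R$ does not monitor $G$}{
  \eIf{there are an unused $A\in\mathcal T$ and an active vertex $v\in\partial A$}
      {$R\leftarrow R\cup\{v\}$, and $A$ becomes used\;}
      {$R\leftarrow R\cup P$, where $P$ is a good or terminal move for $S$\;}
}
For each unused $A\in\mathcal T$, add any vertex of $\partial A$ to $R$\;
Return $R$\;
\caption{Completing an optimal starting set}\label{alg:main}
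\end{algorithm}

By Lemma~\ref{lem:move}, each iteration can be performed, and the algorithm stops.
Its output satisfies $N[T]=Z\subseteq M(R)$, so $M(R)=M(T\cup R)=V$.

\subsection{Paying for the deficits}\label{sec:count}

Let $P_1,\dots,P_m$ be the moves played in the \emph{else} branch, and let
$D=\sum_i\Delta(P_i)$. Let $k$ be the number of used forts when the loop ends.

\begin{lemma}\label{lem:pay}
We have $D\le\sigma(Q_0)+6k+3\nu$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices released or finished by one of $P_1,\dots,P_m$.
When one of these moves is played, an active vertex of $Z$ lies in $\partial A$ for a
used fort $A$, and it is not the vertex selected for $A$. So $|W\cap Z|\le2k$.

For a family $\mathcal X$ of pairwise disjoint blocks contained in $W$, let
$s(\mathcal X)=\sum_{X\in\mathcal X}(3|X|-14)^+$. Form a set $Q$ by taking, for each
$X\in\mathcal X$ with $|X|\ge5$, a vertex that monitors $X$ on its own. Then
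$\sigma(Q)\ge s(\mathcal X)-6k$, and the choice of $Q_0$ gives
\begin{equation}\label{eq:compare}
s(\mathcal X)\le\sigma(Q_0)+6k .
\end{equation}
We build two such families $\mathcal X$ and $\mathcal Y$.
\begin{itemize}
\item For each good move $P_i$, take blocks $X_i$ and $Y_i$ satisfying
\eqref{eq:good}, with $X_i=\emptyset$ unless $\omega(X_i)>14$. Put $X_i$ in
$\mathcal X$ and $Y_i$ in $\mathcal Y$. Let $b_i$ be the number of vertices of $X_i$
not finished by $P_i$. Since $3|X_i|=\omega(X_i)+b_i$, this move contributes at least
$2\Delta(P_i)+b_i$ to $s(\mathcal X)+s(\mathcal Y)$.

\item Every other move $P_i$ is terminal. If $\Gamma(P_i)$ is not tiny, take a block
$Y_i\subseteq N[\Gamma(P_i)]$ of size seven by Lemma~\ref{lem:three}. Let $Y_i'$
consist of the vertices of $Y_i$ that are in none of the blocks $X_h$ above, and let
$j_i=7-|Y_i'|$. Put $Y_i'$ in $\mathcal X$ and $Y_i$ in $\mathcal Y$. Since
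$(7-3j)^+\ge3-j$ for every integer $j\ge0$, this move contributes
$7+(7-3j_i)^+\ge10-j_i=2\Delta(P_i)-j_i$.

\item If $\Gamma(P_i)$ is tiny, put the block $N[\Gamma(P_i)]$ in $\mathcal Y$.
This move contributes $4=2\Delta(P_i)-6$.
\end{itemize}
A vertex is released at most once and finished at most once. So the blocks of
$\mathcal X$ are pairwise disjoint, and so are those of $\mathcal Y$. In particular,
the tiny forts of the third case have disjoint closed neighborhoods, so there are at
most $\nu$ of them. In the second case, a vertex of $Y_i\cap X_h$ is finished by
$P_i$ and not by $P_h$, so it is counted in $b_h$. Hence $\sum j_i\le\sum b_i$, and
\[
s(\mathcal X)+s(\mathcal Y)\ge2D-6\nu .
\]
Applying \eqref{eq:compare} to both families proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each of the $k$ vertices added in the \emph{if} branch is monitored and active when
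it is added, so it monitors at least two new vertices. Counting the vertices of $G$
in the order in which they are monitored, we get
\begin{align*}
3n&\ \ge\ 18\nu+3\,|M(T\cup Q_0)\setminus Z|+6k+3\sum_i|\Gamma(P_i)|\\
  &\ =\ 18\nu+\sigma(Q_0)+14|Q_0|+6k+14\sum_i|P_i|-D .
\end{align*}
By Lemma~\ref{lem:pay}, this is at least $15\nu+14|Q_0|+14\sum_i|P_i|$.
Since $|R|\le\nu+|Q_0|+\sum_i|P_i|$, we conclude that $14|R|\le3n$.
\end{proof}

\section{Finding a move}\label{sec:move}

It remains to prove Lemma~\ref{lem:move}. Throughout this section, we fix $S$ with
$F=V\setminus M(S)\ne\emptyset$, and we assume for a contradiction that no move is
good or terminal.

A single vertex that gains five vertices has negative deficit, so $|\Gamma(v)|\le4$
for all $v$. As $G$ has a vertex of degree at least four, $S$ is nonempty and $F$ is
a proper fort. Let $B=\partial F$. We use the following facts without further mention.
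\begin{itemize}
\item We have $f(v)\le3$ for $v\in F$, and $2\le f(v)\le4$ for $v\in B$.
\item If $|N[v]\cap F|=4$, then $\Gamma(v)=N[v]\cap F$.
\item After a move, no monitored vertex has exactly one non-monitored neighbor.
\item Every component $C$ of $G[F]$ has $|\partial C|\ge3$, by 3-connectivity and
because $N[F]\ne V$.
\end{itemize}

\begin{obs}\label{obs:rules}
For a move of one vertex that gains four vertices, or of two vertices that gains at
least nine, no block contains
\begin{enumerate}
\item[(a)] six finished vertices;
\item[(b)] six released vertices, five of which are finished;
\item[(c)] released vertices of total weight at least $18$, such as seven released
vertices, four of which are finished.
\end{enumerate}
For a move of two vertices that gains at least eight vertices, no block contains
\begin{enumerate}
\item[(d)] six vertices that are both released and finished.
\end{enumerate}
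\end{obs}

\begin{proof}
In the first three cases $\Delta\le2$, and the left side of \eqref{eq:good} would be
at least $0+4$, $3+1$ and $4+0$ respectively. In the last case $\Delta\le4$, and the
left side would be at least $4+4$.
\end{proof}

We refer to these statements as (a)--(d).

Let $v\in F$ with $f(v)\ge2$. A \emph{sector} of $v$ is a maximal subpath of the link
of $v$ that avoids $F$, so it is contained in $B$ and lies between two distinct
vertices of $N_F(v)$. The end vertices of the sectors are the \emph{tips} of $v$, and
their other vertices are \emph{inner}. A tip is adjacent to $v$ and to the vertex of
$F$ next to it on the link. If a sector is a single vertex, this tip has at least
three neighbors in $N[v]\cap F$.

The next three lemmas show that the components of $G[F]$ have at most two vertices.

\begin{lemma}\label{lem:closed}
If $v\in F$ and $f(v)=3$, then $N[v]\cap F$ is a component of $G[F]$.
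\end{lemma}

\begin{proof}
Let $A=N[v]\cap F=\{v,w,x,y\}$, and consider the move $\{v\}$, whose gain is $A$.
Each of $w,x,y$ has zero or two neighbors in $F\setminus A$, so all of $A$ is
released. Suppose that $w$ is not finished. Then $w$ is adjacent to neither $x$ nor
$y$, and $\Gamma(w)=N[w]\cap F$ contains $v$ but neither $x$ nor $y$. Hence no
$t\in B$ has $N_F(t)=\{v,x\}$ or $N_F(t)=\{v,y\}$. So the tips of $v$ next to $x$ or
$y$ are heavy, and they are released. A sector whose tips are all released contains
released vertices of total weight at least $3$: either it has two tips, or its only
tip has three neighbors in $A$ and is finished.

Suppose that one of $x,y$, say $x$, is not finished. Then $w,x,y$ are pairwise
non-adjacent, so $v$ has three sectors. The same argument with $x$ in place of $w$
shows that all tips are released. So $N[v]$ contains released vertices of total
weight at least $3+3\cdot2+3\cdot3=18$, contradicting (c).

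Thus $x$ and $y$ are finished, and $\omega(A)=11$. Let $t_x$ be the tip next to $x$
in the sector between $w$ and $x$, and define $t_y$ similarly. If there is a sector
between $x$ and $y$, we find a total weight of at least $11+2+2+3=18$, again
contradicting (c). So $t_x,x,y,t_y$ are consecutive on the link of $v$, and
$N_F(x)=\{v,y\}$. If $t_x$ is selected, then $y$ and $w$ become monitored, by
propagation from $x$ and $v$ if necessary. So $\Gamma(t_x)=A$ and
$N_F(t_x)\subseteq A$. As $x\notin\Gamma(w)$, the vertex $t_x$ has a second neighbor
in $F\setminus\Gamma(w)$, which must be $y$. Likewise $t_y$ is adjacent to $x$.
This contradicts Observation~\ref{obs:basic}(i).
\end{proof}

\begin{lemma}\label{lem:deg3}
No vertex $v\in F$ has $f(v)=3$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:closed}, $G[F]$ has a component $A$ of order four such
that the set $A'=\{v\in A: f(v)=3\}$ is nonempty. All moves $\{v\}$ with $v\in A'$
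have gain $A$, and they release and finish $A$. The words released and finished refer
to these moves unless another move is named.

\medskip
{\bf Claim.} If $v\in A'$ and $d(v)\ge5$, then $A$ is a clique, $v$ has exactly one
sector, and each of its two tips has two neighbors in $A$ and two in $F\setminus A$.

\smallskip
{\it Proof.} The vertex $v$ has at least two tips. A tip that is not finished has two
neighbors in $A$ and two in $F\setminus A$, so it is released. Suppose that a tip $t$
is finished. By (a) no other tip is finished, and then by (b) $t$ is not heavy, say
$N_F(t)=\{v,x\}$. So the sector of $t$ has another tip $t'$, whose two neighbors in
$A$ are $v$ and a vertex other than $x$. But $\Gamma(t')$ contains $x$, by
propagation from $t$, as well as the four vertices of $N_F(t')$, a contradiction.

So no tip is finished. Hence no sector is a single vertex, and by (c) there are only
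two tips. Thus there is one sector, and the link of $v$ contains a path
$t_x,x,w,y,t_y$, where $A=\{v,w,x,y\}$ and $t_x,t_y$ are the tips. The set
$\Gamma(t_x)=N_F(t_x)$ meets $A$ in $\{v,x\}$. As $x$ does not propagate to $w$ after
this move, it is also adjacent to $y$. So $A$ is a clique.
{\footnotesize($\square$)}

\medskip
Suppose first that all vertices of $A'$ have degree at most four. Then $N[A']$ is a
block by Observation~\ref{obs:basic}(ii). Each vertex of $N[A']\setminus A$ forms a
sector on its own, so it is finished. By (a) there is at most one such vertex, and so
$A'\ne A$. For $v\in A'$, the three other vertices of $A$ form a path $x,w,y$ on the
link of $v$. Hence $A'=\{v,w\}$ and $xy\notin E$. It follows that $v$ and $w$ have
degree four and have the same fourth neighbor $t$. Then the link of $t$ is the cycle
$xvyw$, although $t$ has a neighbor outside $N[F]$, a contradiction.

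So some $v\in A'$ has degree at least five, and we keep the notation of the claim.
The link of $x$ contains the path $w,v,t_x$. The next vertex on it is not in $A$,
because $t_x$ is adjacent to neither $w$ nor $y$. So $d(x)\ge5$. By the claim, $x$
has one sector, and its second tip $t$ is adjacent to $x$, to $y$ and to two vertices
of $F\setminus A$. The vertices $t_x,t_y,t$ are distinct and released. No two of them
have the same pair of neighbors in $F\setminus A$, since selecting one would make the
other propagate to a fifth vertex.

If $d(v)=5$, then $M(x)$ contains $A$, $t_x$, $t$ and, by propagation from $v$, also
$t_y$. This contradicts (c). So the sector of $v$ has an inner vertex $s$, and $s$ is
not released by (c). If $f(s)=2$, the second vertex of $N_F(s)$ would lie in
$\Gamma(v)\cap\Gamma(t_x)\cap\Gamma(t_y)=\{v\}$. Therefore $s$ is heavy and has three
neighbors in $F\setminus A$.

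The move $\{t_x,t_y\}$ gains all of $A$, and it releases and finishes the six
vertices of $A\cup\{t_x,t_y\}\subseteq N[v]$. By (d) it gains at most seven vertices.
So $t_x$ and $t_y$ have a common neighbor $z\in F\setminus A$. Also $t$ is not
adjacent to $z$, or it would propagate to an eighth vertex. The cycle $vt_xzt_y$
separates $s$ from $x$, and hence from $t$. So $s$ and $t$ have no common neighbor in
$F\setminus A$, and the move $\{s,t\}$ gains at least $4+3+2=9$ vertices. It releases
and finishes $A\cup\{s\}$, and it releases $t_x$. All these vertices are in $N[v]$,
which contradicts (b).
\end{proof}

\begin{lemma}\label{lem:deg2}
No vertex $v\in F$ has $f(v)=2$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:deg3}, some component $C$ of $G[F]$ is a path or a cycle
with at least three vertices. A gain that contains two adjacent vertices of $C$, or
an end of $C$ when $C$ is a path, contains all of $C$. So the moves $\{v\}$ with
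$v\in C$ all have the same gain $A\supseteq C$. The words released and finished refer
to these moves unless another move is named. They release and finish $C$. A vertex
$b\in B$ with $C\subseteq\Gamma(b)$ has at most one neighbor in $F\setminus C$, so it
is finished. In particular, all tips of vertices of $C$ and all neighbors of ends of
$C$ are finished.

\medskip
{\bf Claim.} Suppose that $u\in C$ has a neighbor $s$ that is not finished. Then
$f(u)=2$ and $s$ is an inner vertex of a sector of $u$. Both tips of this sector are
heavy, and one of them has a neighbor in $A\setminus N[u]$.

\smallskip
{\it Proof.} The first statement follows from the above. Let $N_F(u)=\{x,y\}$.
As $C\not\subseteq\Gamma(s)$, the set $\Gamma(s)$ contains $u$ but neither $x$ nor
$y$. So both tips have at least three neighbors in $F$. These neighbors are in $A$,
since the tips are finished. By Observation~\ref{obs:basic}(i), the two tips are not
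both adjacent to all of $u,x,y$.
{\footnotesize($\square$)}

\medskip
If $|A|=3$, then $A=C$, and the claim shows that all of $N[C]$ is finished. The move
would be terminal, so $|A|=4$ and (a)--(c) apply.

Suppose that some $v\in C$ has two sectors. By (a) it has only two tips $t,t'$. So
$d(v)=4$ and $N[v]$ consists of five finished vertices. For $x\in N_F(v)$, the set
$N[x]\cup N[v]$ is a block by Observation~\ref{obs:basic}(ii), so by (a) $x$ has no
finished neighbor outside $N[v]$. Hence $|C|=3$. If $C$ is a path, all neighbors of
$x$ are finished. If $C$ is a triangle, then $t$ and $t'$ lie in different sectors of
$x$, so a neighbor of $x$ outside $N[v]$ would give $x$ a third tip. In both cases
$N[x]\subseteq N[v]$. Thus $|\partial C|=2$, a contradiction.

So each $v\in C$ with $f(v)=2$ has exactly one sector, and $C$ is a triangle.
Let $u\in C$ have degree at least five, and let $s$ be an inner vertex of its sector.
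By (a), $s$ is not finished. By the claim, the two tips of $u$ are released and
finished. By (b), $s$ is not released, so $N_F(s)$ consists of $u$ and three vertices
of $F\setminus A$.

Suppose that two vertices $u,u'\in C$ have degree at least five, with inner vertices
$s,s'$ as above. Then $s$ and $s'$ do not have the same three neighbors in
$F\setminus A$, or $\Gamma(s)$ would contain $u'$ as a fifth vertex. So the move
$\{s,s'\}$ gains $A$ and at least four more vertices. It releases and finishes $C$,
$s$ and the two tips of $u$, which contradicts (d).

Hence $C=\{u,x,y\}$ with $d(x)\le4$ and $d(y)\le4$. The set $N[x]\cup N[y]$ is a
block, and its vertices in $B$ are tips, so by (a) there are at most two of them.
Since $|\partial C|\ge3$, the vertex $u$ has a neighbor adjacent to neither $x$ nor
$y$. This neighbor is inner, so it is not finished. By the claim, the tips $t_1,t_2$
of $u$ are heavy and one of them, say $t_1$, is adjacent to the vertex $z$ of
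$A\setminus C$. This vertex is released, because $f(z)\le2$. By
Observation~\ref{obs:basic}(ii), $M(t_1)$ contains $N[x]\cup N[y]$, and hence it
contains $C\cup\{t_1,t_2,z\}$. This contradicts (b).
\end{proof}

The components of $G[F]$ now have one or two vertices. So every gain is a union of
components, and a move releases and finishes all the vertices that it gains.
Arcs and flanks refer to the fort $F$ unless stated otherwise.

\begin{lemma}\label{lem:f4}
If $t\in B$ and $f(t)=4$, then $t$ has eight flanks, and each flank $p$ has $f(p)=4$.
\end{lemma}

\begin{proof}
The move $\{t\}$ releases and finishes the five vertices of $N_F(t)\cup\{t\}$.
By (a) and (b), a flank $p$ is neither finished nor released. So $p$ has one neighbor
in $N_F(t)$ and three in $F\setminus N_F(t)$. In particular, no flank is double.
Moreover $N_F(p)=\Gamma(p)$ is a union of components of $G[F]$, so the arc next to
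$p$ is a single vertex. Hence $t$ has four arcs and eight flanks.
\end{proof}

Being a flank is a symmetric relation, so the flanks of a vertex $t\in B$ with
$f(t)\le3$ also have at most three neighbors in $F$.

\begin{lemma}\label{lem:f3}
If $t\in B$ and $f(t)\ge3$, then $\Gamma(t)=N_F(t)$.
\end{lemma}

\begin{proof}
Otherwise $f(t)=3$ and $|\Gamma(t)|=4$. The move $\{t\}$ releases and finishes the
four vertices of $N_F(t)\cup\{t\}$. A flank that is not finished has one neighbor in
$\Gamma(t)$ and two in $F\setminus\Gamma(t)$, so it is released. By (a) at most one
flank is finished, and by (c) at most two are released. As $t$ has at least two arcs,
it has exactly two arcs and three flanks, one of which is a double flank $p$.
This flank is finished, so the other two are released and not finished. Hence $p$ is
not released, and $N_F(p)$ consists of one vertex from each arc. It follows that
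every gain that meets $N_F(t)$ contains $N_F(t)$. Selecting one of the other two
flanks then gains at least five vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lem:indep}
The set $F$ is independent, and $f(b)\ge3$ for all $b\in B$.
\end{lemma}

\begin{proof}
Join two vertices $x,y\in F$ in an auxiliary graph if $xy\in E$ or if
$N_F(b)=\{x,y\}$ for some $b\in B$. Suppose that this graph has a component $K$ with
at least two vertices. Then $\partial K\subseteq B$, and every gain that meets $K$
contains $K$. Let $b\in\partial K$. If $f(b)=2$, then $N_F(b)\subseteq K$.
Otherwise $K\subseteq\Gamma(b)=N_F(b)$ by Lemma~\ref{lem:f3}. So $K$ is a proper
fort, and $|K|\ge3$ by Lemma~\ref{lem:pair}. Thus every vertex of $\partial K$ has at
most one neighbor in $F\setminus K$, and a move $\{v\}$ with $v\in K$ finishes all of
$N[K]$. This move is not terminal, so it gains four vertices.

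Some $b\in\partial K$ has at least two arcs with respect to $K$. Otherwise each
component of $G[K]$ would be a proper fort with at most two vertices, contrary to
Lemma~\ref{lem:pair}. By \eqref{eq:six}, $N[b]$ contains six finished vertices, which
contradicts (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Suppose that some $t\in B$ has $f(t)=3$. By Lemmas~\ref{lem:f3} and~\ref{lem:indep},
the move $\{t\}$ has deficit $5$ and $t$ has three arcs. Let $j$ be the number of
double flanks of $t$, so that there are $6-2j$ other flanks. By Lemmas~\ref{lem:f4}
and~\ref{lem:indep}, every flank has exactly three neighbors in $F$. So all flanks
are released, and the double ones are finished. Let $X$ consist of $t$, $N_F(t)$ and
the flanks, and let $Y$ consist of $t$, $N_F(t)$ and the double flanks. Then
$\omega(X)\ge12+3j+2(6-2j)=24-j$ and $|Y|=4+j$. The left side of \eqref{eq:good} is
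at least $10-j+(3j-2)^+\ge10$, so the move is good, a contradiction.

Therefore $f(t)=4$ for all $t\in B$. By Lemma~\ref{lem:f4}, the nonempty planar graph
$G[B]$ has minimum degree at least eight, which Euler's formula forbids.
This proves Lemma~\ref{lem:move} and completes the proof of Theorem~\ref{th:main}.
\end{proof}

\end{document}
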